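\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ts}{\theta^\star}
\newcommand{\ph}{\varphi}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}

\title{\sc Maximum pseudo-likelihood for Delaunay Gibbs point processes: a logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pseudo-likelihood estimation, from one realization, for Gibbs point processes interacting through the full Delaunay graph, with no restriction on angles or edge lengths. In the plane, if the potentials grow more slowly than the logarithm of the distance, the estimator is asymptotically normal at the parametric rate, for every parameter and every stationary Gibbs measure. If a pair potential grows faster than the logarithm, as the edge length does, the error exceeds every negative power of the window size. In dimension three or more the same failure occurs even for bounded repulsive potentials with compact support. A localized pseudo-likelihood recovers the parametric rate in all cases.
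\end{abstract}

\section{Introduction}

Gibbs point processes describe a point pattern through an energy function. In the most familiar models two points interact when they are close. For cells in a tissue, grains in a metal or competing trees, it is more natural to let them interact when their territories touch. This idea goes back to Ord \cite{Ord}. Baddeley and M\o ller \cite{BM} developed it into the theory of nearest-neighbour Markov processes, whose leading example has an energy carried by Voronoi cells and Delaunay simplices. Stationary versions were constructed first for modified graphs \cite{BBD}, and later for the Delaunay graph itself \cite{DG,DDG}.

The likelihood of a Gibbs model has an intractable normalizing constant, and the standard substitute is Besag's pseudo-likelihood \cite{Besag,JM}. Its consistency was studied in \cite{JM,Mase}, and in \cite{DL} for a class that includes Delaunay models with geometric hard cores. Jensen and K\"unsch \cite{JK} found that asymptotic normality needs no mixing, and hence survives phase transitions; see also \cite{CJ}. Their theorem was extended to general energies in \cite{BCD08,CD} and to Takacs--Fiksel estimators in \cite{CDDL}, always with a finite range. Coeurjolly and Lavancier \cite{CL} treated decaying pair potentials on the complete graph. Normal approximation of more general functionals is available for locally stable processes with weak dependence \cite{SY,HOS}.

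None of these normality results covers the Delaunay graph. The energy needed to insert a point has a random, unbounded range. It is also unbounded below, since one insertion can destroy arbitrarily many edges. For this reason Billiot, Coeurjolly and Drouilhet \cite{BCD}, whose paper is our starting point, discard the triangles with a small angle and use potentials with compact support.

In this paper we treat the unmodified model. The answer has three parts.
\begin{itemize}
\item In the plane, suppose that the potentials of cells, edges and triangles of diameter $r$ are $o(\log r)$. Then the maximum pseudo-likelihood estimator is asymptotically normal with a non-degenerate covariance (Theorem~\ref{thm-normal}). Identifiability is the only other assumption on the model.
\item For planar pair potentials that grow faster than $\log r$, and for repulsive pair potentials in dimension $d\ge3$, the estimator has no polynomial rate of convergence (Theorem~\ref{thm-slow}). Only mild regularity of the potential is required.
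\item In any dimension and for any potential, restricting the pseudo-likelihood to locations with a tame neighbourhood restores the parametric rate (Theorem~\ref{thm-local}). The failure is therefore due to the method, and not to a lack of information.
\end{itemize}
The first part rests on an estimate valid at all temperatures: the local energy has exponential moments of every order (Proposition~\ref{prop-mom}). The second rests on rare patterns in which a single point screens off a large amount of energy.

Section~\ref{sec-back} gives the background and Section~\ref{sec-stat} defines the estimators. The moment estimate is proved in Section~\ref{sec-mom}, asymptotic normality in Section~\ref{sec-norm} and slow convergence in Section~\ref{sec-slow}. Section~\ref{sec-ex} contains examples.

\section{Background on Gibbs point processes}\label{sec-back}

\subsection{Delaunay energies}

Let $d\ge2$. Balls $B(x,r)$ are open, $B_r=B(0,r)$, and $|\cdot|$ denotes norm, volume or cardinality. Let $\Omega$ be the set of locally finite subsets of $\RR^d$ in general position whose convex hull is $\RR^d$. We ignore the null set of insertions that destroy general position.

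For $y\in\ph\in\Omega$ the Voronoi cell $C(y,\ph)$ is bounded. Its radius $\rho(y,\ph)=\max_{c\in C(y,\ph)}|c-y|$ is the radius of the largest empty ball with $y$ on its boundary. It can only decrease when points are added. The set $Del_k(\ph)$ consists of the $k$-point subsets of $\ph$ whose cells have a common point. The two points of an edge $\{y,y'\}\in Del_2(\ph)$ are called neighbours, and satisfy
\begin{equation}\label{eq-edge}
|y-y'|\le2\rho(y,\ph).
\end{equation}
For $\theta\in\RR^p$ we consider the formal energy
\begin{equation}\label{eq-model}
V(\ph;\theta)=\theta^T\Big[\sum_{y\in\ph}g^{(1)}\big(C(y,\ph)-y\big)+\sum_{k=2}^{d+1}\ \sum_{\xi\in Del_k(\ph)}g^{(k)}(\xi)\Big].
\end{equation}
The $g^{(k)}$ are measurable, $\RR^p$-valued, and translation invariant for $k\ge2$. The first coordinate of $g^{(1)}$ is $1$ and that of the other $g^{(k)}$ is $0$, so that $e^{-\theta_1}$ is the activity.

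When a finite set $\zeta$ is added to $\ph$, a point of $\ph$ with no neighbour in $\zeta$ keeps its cell and its simplices. The bracket in \eqref{eq-model} therefore has a well-defined increment $u(\zeta|\ph)$, and
\begin{equation}\label{eq-cocycle}
u(\zeta\cup\zeta'|\ph)=u(\zeta|\ph)+u(\zeta'|\ph\cup\zeta).
\end{equation}
We write $V(\zeta|\ph;\theta)=\theta^Tu(\zeta|\ph)$ and $\lambda_\theta(x|\ph)=e^{-V(x|\ph;\theta)}$.

\subsection{Gibbs measures}

Let $Q$ be the law of the unit Poisson process. A process $\Phi$ with law $P$ on $\Omega$ is Gibbs for $\theta$ if, for every bounded $\Lambda$, the law of $\Phi_\Lambda=\Phi\cap\Lambda$ given $\Phi_{\Lambda^c}=\ph$ is
\begin{equation}\label{eq-dlr}
Z_\Lambda(\ph)^{-1}e^{-V(\zeta|\ph;\theta)}Q_\Lambda(d\zeta).
\end{equation}
The term $\zeta=\emptyset$ shows that $Z_\Lambda(\ph)\ge e^{-|\Lambda|}$. In bounded regions, $P$ and $Q$ have the same null sets. Condition \eqref{eq-dlr} is equivalent \cite{NZ} to the identity
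\begin{equation}\label{eq-gnz}
E\sum_{x\in\Phi}F(x,\Phi\setminus x)=E\int F(x,\Phi)\lambda_\theta(x|\Phi)\,dx\qquad(F\ge0).
\end{equation}
We denote by $\cG(\theta)$ the set of stationary Gibbs measures with finite intensity. Uniqueness is never assumed.

\subsection{Range of the local energy}

Let $R(x,\ph)$ be the least integer $k\ge1$ such that $\ph$ meets every ball $B(c,k)$ with $|c-x|\le3k$. It is finite $Q$-almost surely.

\begin{lemma}\label{lem-range}
If $R(x,\ph)=k$ and $\ph'$ agrees with $\ph$ on $B(x,4k)$, then $R(x,\ph')=k$ and $u(x|\ph')=u(x|\ph)$.
\end{lemma}

\begin{proof}
The first claim is clear. With or without $x$, every point within distance $2k$ of $x$ has $\rho<k$. By \eqref{eq-edge}, its cell and its simplices are determined by the points of $B(x,4k)$. This applies to $x$ and to all its neighbours.
\end{proof}

We shall also use the following elementary fact.
\begin{equation}\label{eq-ball}
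\text{Every ball of radius $3r$ contains a ball of radius $r$ disjoint from $B_r$.}
\end{equation}

\section{Statistical model and inference method}\label{sec-stat}

\subsection{Statistical model}

The data are one realization of $P\in\cG(\ts)$, and the window is $\Lambda_n=[0,n)^d$. It is the union of the unit cubes $\Delta_i=i+[0,1)^d$, $i\in I_n$. Lattice distances $|i-j|$ are taken in the maximum norm. Our positive results use an identifiability assumption which involves neither $P$ nor $\ts$.
\begin{itemize}
\item[$\mathbf I$] There is no $a\ne0$ such that $a^Tu(0|\cdot)=0$ holds $Q$-almost surely.
\end{itemize}

\subsection{Pseudo-likelihood}

For a weight $w$ with values in $\{0,1\}$, consider the convex contrast
\[
K_n(\theta)=\int_{\Lambda_n}w(x,\Phi)\lambda_\theta(x|\Phi)\,dx+\sum_{x\in\Phi_{\Lambda_n}}w(x,\Phi\setminus x)V(x|\Phi\setminus x;\theta).
\]
For $w\equiv1$ this is minus the log-pseudo-likelihood. A minimizer $\hat\theta_n$ over $\RR^p$ is the \emph{maximum pseudo-likelihood estimator}. For an integer $D\ge d$, the \emph{localized estimator} $\hat\theta_n^D$ is obtained with
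\[
w_D(x,\ph)=\mathbf 1\big\{R(x,\ph)\le D,\ |u(x|\ph)|\le D,\ |\ph\cap B(x,4D)|\le D^{d+1}\big\}.
\]
It is an estimator of Takacs--Fiksel type, and uses only the points within distance $4D$ of $\Lambda_n$.

\subsection{Main statistical tools}

The gradient of $K_n$ is $\sum_{i\in I_n}X_i(\theta)$, where
\[
X_i(\theta)=\sum_{x\in\Phi_{\Delta_i}}w(x,\Phi\setminus x)\,u(x|\Phi\setminus x)-\int_{\Delta_i}w(x,\Phi)\,u(x|\Phi)\lambda_\theta(x|\Phi)\,dx .
\]
We split $X_i=\sum_{k\ge1}X_i^k$ according to the range. For $w\equiv1$, $X_i^k$ is obtained by replacing $w$ with $\mathbf 1\{R=k\}$. For $w=w_D$, we put $X_i^D=X_i$ and let the other terms be zero. An omitted argument means $\theta=\ts$. Lemma~\ref{lem-range} and \eqref{eq-gnz} give, subject to integrability,
\begin{equation}\label{eq-centre}
X_i^k\text{ depends only on the cubes $\Delta_j$ with }|j-i|\le4k,\qquad E\big[X_i^k\,\big|\,\Phi_{\Delta_i^c}\big]=0 .
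\end{equation}
With $\hat\theta$ the estimator under study, we set
\[
\hat H_n=n^{-d}\nabla^2K_n(\hat\theta),\qquad
\hat\Sigma_n=n^{-d}\sum_{k,l\ge1}\ \sum_{\substack{i,j\in I_n\\|i-j|\le4(k\wedge l)}}X_i^k(\hat\theta)X_j^l(\hat\theta)^T .
\]

\section{Moments of the local energy in the plane}\label{sec-mom}

In this section $d=2$, $\theta$ is fixed, and the following assumption holds.
\begin{itemize}
\item[$\mathbf L$] There is a nondecreasing $\psi:[0,\infty)\to[1,\infty)$, with $\psi(r)=o(\log r)$ as $r\to\infty$, such that $|g^{(k)}(\xi)|\le\psi(\frac12\operatorname{diam}\xi)$ for $k=1,2,3$. For $k=1$, $\xi$ is a cell.
\end{itemize}
No sign is imposed on the potentials.

A law is called \emph{admissible} in two cases. Either it belongs to $\cG(\theta)$, and then we put $\Lambda=\RR^2$. Or it is given by \eqref{eq-dlr} in a square $\Lambda$ with integer corners, the boundary condition having exactly one point in each $\Delta_i\not\subset\Lambda$. In the second case $\Phi$ includes the boundary condition, and $Z_\Lambda<\infty$ by Lemma~\ref{lem-energy} below. Constants in this section depend only on $\psi$ and $\theta$.

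\begin{proposition}\label{prop-mom}
There are $c,C>0$ and a bounded function $\varepsilon(r)\to0$ with the following property. Under every admissible law there is a random variable $\cR$ such that $P(\cR>r)\le Ce^{-cr^2}$ and, for all $x\in B_2$,
\[
R(x,\Phi\setminus x)\le\cR,\qquad |u(x|\Phi\setminus x)|+|\Phi\cap B_2|\le\varepsilon(\cR)\,\cR^2 .
\]
\end{proposition}

As in Ruelle's superstability estimates \cite{Ruelle}, we look for a scale at which the configuration is abnormal while the next scale is under control. There is no repulsion to rely on here. Instead we use the fact that the endpoints of long edges lie on curves, which costs a logarithmic amount of entropy per point.

\begin{lemma}\label{lem-energy}
Let $\partial\zeta$ be the set of points of $\ph$ having a neighbour in $\zeta$ within $\ph\cup\zeta$. Then
\[
|u(\zeta|\ph)|\le C\sum_{y\in\zeta}\psi\big(\rho(y,\ph\cup\zeta)\big)+C\sum_{y\in\partial\zeta}\psi\big(\rho(y,\ph)\big).
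\]
\end{lemma}

\begin{proof}
Only the cells of points of $\zeta\cup\partial\zeta$, and the simplices with all their vertices in this set, can change. A finite planar graph has a vertex of degree at most five. By induction, in each of the two triangulations, we can assign each edge inside $\zeta\cup\partial\zeta$ to an endpoint so that no point receives more than five. Assign each triangle to one of its edges, so that no edge receives more than two. Now apply $\mathbf L$, \eqref{eq-edge} and the monotonicity of $\rho$.
\end{proof}

\begin{lemma}\label{lem-W}
For large $r$ there is an increasing, subadditive function $W_r(\ph)$ of $\ph\cap B_r$, at most $C|\ph\cap B_r|\log r$, with the following properties.
\begin{itemize}
\item[(a)] $\sum_{y\in\ph\cap B_r}\psi(\rho(y,\ph)\wedge r)\le W_r(\ph)$.
\item[(b)] The number of $y\in\ph\cap B_r$ with $\rho(y,\ph)\ge r^{1/4}$ or $|y|\le3r^{1/4}$ is at most $\varepsilon_0(r)W_r(\ph)/\psi(r)$, where $\varepsilon_0(r)\to0$.
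\item[(c)] For every $A>0$, $E_Q\,e^{AW_r}\le e^{C_Ar^2}$. Moreover $W_r(\ph)\le Cr^2$ if $\ph$ has at most one point in each $\Delta_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\ell_j=2^{2^j}$ and $v_j=\psi(\ell_{j+3})+(2^j\psi(\ell_{j+3}))^{1/2}$ for $j\ge0$. By $\mathbf L$,
\begin{equation}\label{eq-v}
v_j=o(\log\ell_j),\qquad \psi(\ell_{j+3})=o(v_j).
\end{equation}
For $j\ge1$ with $\ell_j\le r$, consider the squares of the grid of mesh $\sqrt{\ell_j}$ that meet $B_r$. A \emph{$j$-set} is a union of at most $C_0r^2\ell_j^{-3/2}$ of them. Its area is at most $C_0r^2\ell_j^{-1/2}$.

We claim that, for a suitable absolute $C_0$, the points $y\in\ph\cap B_r$ with $\rho(y,\ph)\ge\ell=\ell_j$ are always covered by a $j$-set. Consider the centres of the empty discs of radius $\ell$ that lie in $B_{2r}$. Cut this set of centres into at most $Cr^2/\ell^2$ pieces of diameter at most $\ell/4$. Fix a piece and use polar coordinates around one of its points. Each disc centred in the piece has a radial function that is $C\ell$-Lipschitz in the angle, and so does their supremum. The graph of this supremum is a curve of length at most $C\ell$, which meets at most $C\sqrt\ell$ squares. Each of the points $y$ lies on the boundary of one of the discs and inside none, hence on one of these curves. This proves the claim.

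Let $\mathcal F_r$ be the family of functions $f=\max(v_0,\max_jv_j\mathbf 1_{S_j})$, where each $S_j$ is a $j$-set. Then $\log|\mathcal F_r|\le Cr^2\sum_j\ell_j^{-1}\le Cr^2$. Define
\[
W_r(\ph)=\max_{f\in\mathcal F_r}\sum_{y\in\ph\cap B_r}f(y).
\]
The claim gives (a), because $v_j\ge\psi(\ell_{j+1})$. For (b), let $j$ be the largest index with $\ell_j\le r^{1/4}$, so that $r<\ell_{j+3}$. The disc of radius $3r^{1/4}$ is also covered by a $j$-set. The number in (b) is thus at most $2W_r/v_j$, and \eqref{eq-v} concludes. Finally,
\[
E_Q\,e^{AW_r}\le\sum_{f\in\mathcal F_r}\exp\int_{B_r}e^{Af}\le\exp\Big(Cr^2+\pi r^2e^{Av_0}+C_0r^2\sum_{j\ge1}\ell_j^{-1/2}e^{Av_j}\Big),
\]
and the series converges by \eqref{eq-v}. The last part of (c) holds because $j$-sets are unions of unit squares and $\sum_jv_j\ell_j^{-1/2}<\infty$.
\end{proof}

A \emph{scale} is a number $r=100^k$ with $k\ge k_0$, for a large constant $k_0$. The scale $r$ is \emph{hollow} if some disc of radius $r/100$ contained in $B_r$ is empty. It is \emph{crowded} if $W_r>Mr^2$, with $M$ chosen below. It is \emph{good} if it is neither. By \eqref{eq-ball}, if $100r$ is not hollow for $\ph$, then
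\begin{equation}\label{eq-screen}
\rho(y,\ph')<3r\quad\text{for all }\ph'\supset\ph\setminus B_r\text{ and all }y\in\ph'\cap B_{90r}.
\end{equation}
In that case the neighbours of points of $B_r$ lie in $B_{7r}$.

\begin{lemma}\label{lem-crowd}
Let $\mathcal E_r$ be the event that $r$ is crowded, $100r$ is not hollow, and $W_{100r}\le10^6W_r$. For $M$ large enough, $P(\mathcal E_r)\le e^{-r^2}$.
\end{lemma}

\begin{proof}
Let $B=B_r\cap\Lambda$. On $\mathcal E_r$, combine Lemma~\ref{lem-energy} and \eqref{eq-screen} with Lemma~\ref{lem-W}(a), applied to $\Phi$ and to $\Phi_{B^c}$. This gives
$|V(\Phi_B|\Phi_{B^c};\theta)|\le CW_{100r}\le AW_r$, with $A$ independent of $M$. The boundary condition contributes at most $Cr^2$ to $W_r$. Since $\mathbf 1\{W_r>Mr^2\}\le e^{W_r-Mr^2}$, formula \eqref{eq-dlr} in $B$ yields
\[
P(\mathcal E_r)\le e^{\pi r^2-Mr^2+C(A+1)r^2}E_Q\,e^{(A+1)W_r}.
\]
We conclude by Lemma~\ref{lem-W}(c).
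\end{proof}

\begin{lemma}\label{lem-hole}
Let $\mathcal H_r$ be the event that $r$ is hollow and $100r$ is good. Then $P(\mathcal H_r)\le Ce^{-cr^2}$.
\end{lemma}

\begin{proof}
On $\mathcal H_r$, one of a bounded number of fixed discs $B(z,r/200)\subset B_r$ is empty. Fix that disc, and let $\ph\in\mathcal H_r$ leave it empty. Let $S$ be a square centred at $z$, of side between $r/500$ and $r/400$, made of $k$ cells of side $a$. The constant $a$ is chosen below. We have $S\subset\Lambda$, since otherwise the disc would contain a point of the boundary condition.

Let $\zeta$ have exactly one point in each cell. Every $y\in\partial\zeta$ is at distance at least $r/400$ from $\zeta$, so $\rho(y,\ph)\ge r/800$ by \eqref{eq-edge}. Lemma~\ref{lem-W}(b) at scale $100r$ gives $|\partial\zeta|\,\psi(3r)=o(r^2)$. All points of $\zeta$ have $\rho\le2a$, except the $O(r)$ points within distance $4a$ of the boundary of $S$. By Lemma~\ref{lem-energy} and \eqref{eq-screen},
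\[
V(\zeta|\ph;\theta)\le C_1k\,\psi(2a)+o(r^2),
\]
with $C_1$ independent of $a$. These configurations $\zeta$ have $Q_S$-probability $e^{-|S|}a^{2k}$. By $\mathbf L$ we can choose $a$ with $2\log a\ge C_1\psi(2a)+1$. The conditional probability that $S$ is empty is then $e^{-|S|}/Z_S(\ph)\le e^{-k+o(r^2)}$, and $k\ge r^2/(500a)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-mom}]
Almost surely, only finitely many scales are hollow and $W_r=o(r^3)$. This is obvious when $\Lambda$ is a square. In the stationary case it follows from the ergodic theorem: for every rectangle $\Delta$, the ratio $|\Phi\cap r\Delta|/|r\Delta|$ tends to the conditional intensity given the invariant events. This limit is finite, and positive because $\Phi\neq\emptyset$.

Suppose that some scale $\ge r$ is not good. Let $s_0$ be the largest hollow scale $\ge r$, or $s_0=r$ if there is none. If some $s_1\ge s_0$ is crowded, let $s\ge s_1$ maximize $W_s/s^3$. Then $\mathcal E_s$ occurs. Otherwise $s_0$ is hollow and $\mathcal H_{s_0}$ occurs. Let $\cR$ be the least scale from which on all scales are good. Lemmas~\ref{lem-crowd} and~\ref{lem-hole} give the stated tail bound.

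Put $r=\cR$, $x\in B_2$ and $\ph=\Phi\setminus x$. By \eqref{eq-ball}, $\ph$ meets every disc of radius $3r/100$ contained in $B_r$. Hence $R(x,\ph)\le r$, and $x$ and its neighbours lie in $B_r$ and have $\rho\le r$. By \eqref{eq-edge}, each neighbour $y$ satisfies $\rho(y,\ph)\ge r^{1/4}$ or $|y|\le3r^{1/4}$. Lemmas~\ref{lem-energy} and~\ref{lem-W}(b) now bound $|u(x|\ph)|+|\Phi\cap B_2|$ by $C\psi(r)+C\varepsilon_0(r)Mr^2$.
\end{proof}

\begin{corollary}\label{cor-dens}
(a) Let $\eta>0$. For every large scale $r$ there is $C_r$ such that, under any admissible law with $B_r\subset\Lambda$, the following holds with probability at least $1-\eta$: the conditional density \eqref{eq-dlr} in $B_r$ lies between $e^{-C_r(|\zeta|+1)}$ and $e^{C_r(|\zeta|+1)}$.

(b) The set $\cG(\theta)$ is not empty.
\end{corollary}

\begin{proof}
(a) If $100r$ is good, Lemma~\ref{lem-energy}, Lemma~\ref{lem-W}(a) and \eqref{eq-screen} give $|V(\zeta|\Phi_{B_r^c};\theta)|\le C_r'(|\zeta|+1)$ for all $\zeta\subset B_r$.

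(b) Take admissible laws in $\Lambda_n$, seen from a uniform point of $\Lambda_n$. By (a), their densities in each bounded region are uniformly integrable. A subsequence therefore converges on all local events. The limit is stationary and locally absolutely continuous with respect to $Q$. By Proposition~\ref{prop-mom} it has finite intensity and $R<\infty$ almost surely, so it is carried by $\Omega$. By Lemma~\ref{lem-range}, \eqref{eq-gnz} passes to the limit for bounded local $F$ that vanish unless $R(x,\ph)\le k$ and $|\ph\cap B(x,4k)|\le k'$. A monotone class argument extends it to all $F$.
\end{proof}

\section{Asymptotic normality}\label{sec-norm}

\begin{theorem}\label{thm-normal}
Let $d=2$ and assume $\mathbf I$ and $\mathbf L$. Let $\ts\in\RR^p$ and $P\in\cG(\ts)$. Almost surely, $\hat\theta_n$ exists for large $n$ and converges to $\ts$. The matrices $\hat H_n$ and $\hat\Sigma_n$ converge in probability to positive definite, possibly random, limits, and
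\[
|\Lambda_n|^{1/2}\,\hat\Sigma_n^{-1/2}\hat H_n\,(\hat\theta_n-\ts)\longrightarrow\mathcal N(0,I_p)\quad\text{in distribution.}
\]
\end{theorem}

\begin{theorem}\label{thm-local}
Let $d\ge2$ and assume only $\mathbf I$. There is $D_0$, depending only on the functions $g^{(k)}$, such that for all $D\ge D_0$, all $\ts$ and all $P\in\cG(\ts)$, the estimator $\hat\theta_n^D$ is strongly consistent. Moreover $|\Lambda_n|^{1/2}(\hat\theta_n^D-\ts)$ converges in distribution to a mixture of centred Gaussian laws, with covariance the limit in probability of $\hat H_n^{-1}\hat\Sigma_n\hat H_n^{-1}$.
\end{theorem}

\begin{remark}
Under $\mathbf L$, Proposition~\ref{prop-mom} shows that almost surely $R\le\log n$ throughout $\Lambda_n$ for large $n$. A margin of width $4\log n$ is then enough to compute $\hat\theta_n$.
\end{remark}

The $\ZZ^d$-ergodic components of $P$ are Gibbs measures \cite{Preston}. It suffices to prove both theorems under almost every component, which we again call $P$. In the setting of Theorem~\ref{thm-normal}, almost every component satisfies $Ee^{c\cR^2/2}<\infty$. Proposition~\ref{prop-mom} then gives
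\begin{equation}\label{eq-decay}
\Big\|\sup_{|\theta-\ts|\le1}|X_0^k(\theta)|\Big\|_{3}\le Ce^{-c'k^2}.
\end{equation}
It also shows that the contribution of one cube to $K_n$, and its derivatives, have integrable suprema on this ball. In the setting of Theorem~\ref{thm-local} the same is true, because these variables are bounded.

By \eqref{eq-centre}, $E[X_0^k(X_j^l)^T]=0$ when $|j|>4(k\wedge l)$. With \eqref{eq-decay}, this shows that
\[
\Sigma=\sum_{j\in\ZZ^d}E[X_0X_j^T]
\]
converges absolutely. It is the limit of the covariance of $S_n=n^{-d/2}\sum_{i\in I_n}X_i$.

\begin{lemma}\label{lem-clt}
In both settings, $S_n$ converges in distribution to $\mathcal N(0,\Sigma)$.
\end{lemma}

\begin{proof}
By \eqref{eq-centre}, $\|n^{-d/2}\sum_iX_i^k\|_2\le(8k+1)^{d/2}\|X_0^k\|_2$, which is summable in $k$. It is therefore enough to treat $T=n^{-d/2}\sum_iY_i$, where $Y_i=a^T\sum_{l\le k}X_i^l$ with $a$ and $k$ fixed. We use the argument of \cite{JK,CJ}. Let $Y_i'$ be the sum of the $Y_j$ with $j\in I_n$ and $|j-i|\le4k$. Then $T-n^{-d/2}Y_i'$ is a function of $\Phi_{\Delta_i^c}$. Hence $\chi_n(t)=Ee^{\mathrm itT}$ satisfies
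\[
\chi_n'(t)=\mathrm i\,n^{-d/2}\sum_iE\Big[Y_ie^{\mathrm itT}\big(1-e^{-\mathrm itn^{-d/2}Y_i'}\big)\Big]
=-t\,E\Big[e^{\mathrm itT}n^{-d}\sum_iY_iY_i'\Big]+O(t^2n^{-d/2}).
\]
By the ergodic theorem, $n^{-d}\sum_iY_iY_i'$ tends in $L^1$ to $\sigma^2=\lim\operatorname{Var}T$. Thus $\chi_n'=-t\sigma^2\chi_n+o(1)$ locally uniformly, and $\chi_n(t)\to e^{-\sigma^2t^2/2}$.
\end{proof}

Non-degeneracy of $\Sigma$ is a hypothesis in \cite{BCD}. Here it follows from identifiability. The first step of the proof is the conditioning device of \cite{JK}.

\begin{lemma}\label{lem-nondeg}
In the setting of Theorem~\ref{thm-normal}, $\Sigma$ is positive definite.
\end{lemma}

\begin{proof}
Suppose that $a^T\Sigma a=0$ with $a\ne0$, and put $h=a^Tu$. Let $\Lambda_n^b=[-b,n+b)^2$. An empty disc penetrates only a bounded distance into a region having one point per unit square, even after one point is removed. Hence there are absolute integers $b<b'$ with the following properties on the event $\mathcal A$ that each unit square of $\Lambda_n^{b'}\setminus\Lambda_n$ holds exactly one point.
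\begin{itemize}
\item For $\zeta\subset\Lambda_n$, $u(\zeta|\Phi_{\Lambda_n^c})$ depends only on the points in $\Lambda_n^b$. By \eqref{eq-cocycle}, the $X_i$ with $\Delta_i\not\subset\Lambda_n^b$ then do not depend on $\Phi_{\Lambda_n}$.
\item The sum $G=\sum_{\Delta_i\subset\Lambda_n^b}a^TX_i$ depends only on the points in $\Lambda_n^{b'}$.
\end{itemize}
Fix $n$ and tile a much larger window by translates of $\Lambda_n^{b'}$. Condition on everything outside the inner squares of the tiles where $\mathcal A$ occurs. The contents of these squares are then independent, so
\[
0=a^T\Sigma a\ge|\Lambda_n^{b'}|^{-1}E\big[\mathbf 1_{\mathcal A}\operatorname{Var}(G\,|\,\Phi_{\Lambda_n^c})\big].
\]
Since $P(\mathcal A)>0$, there is a boundary condition with one point per unit square for which $G$ is $Q_{\Lambda_n}$-almost surely constant. Let $E_\theta$ be the expectation under the admissible law with this boundary condition and parameter $\theta$. Then $E_\theta G$ does not depend on $\theta$. On the other hand, \eqref{eq-gnz} in $\Lambda_n$ and Proposition~\ref{prop-mom} in the margin give
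\[
E_\theta G=E_\theta\int_{\Lambda_n}h\,(\lambda_\theta-\lambda_{\ts})\,dx+O(n).
\]
For $\theta=\ts$ this is $O(n)$. For $\theta=\ts-a$ the integrand is $\lambda_{\ts}h(e^h-1)\ge0$. By $\mathbf I$, for some $k$ the local event $\{R\le k,\ |u|\le k,\ |h|\ge1/k\}$ has positive $Q$-probability. By Corollary~\ref{cor-dens}(a), its probability under $E_\theta$ is bounded below, uniformly in $n$ and in $x$ at a large fixed distance from $\Lambda_n^c$. Thus $E_\theta G\ge cn^2-O(n)$, a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-normal} and~\ref{thm-local}]
Let $H=E\int_{\Delta_0}w\,uu^T\lambda_{\ts}\,dx$. As $D\to\infty$, $w_D\to1$ in $Q$-probability. By $\mathbf I$, the matrix $E_Q[w_D\,uu^T/(1+|u|^2)]$ is therefore positive definite for all $D\ge D_0$. Since $w_Du$ is local and $P$ is locally equivalent to $Q$, $H$ is positive definite for $w=w_D$, and hence for $w\equiv1$.

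By the ergodic theorem, $n^{-d}K_n$ and its first two derivatives converge almost surely, uniformly near $\ts$. The limit has gradient $0$ and Hessian $H$ at $\ts$. Convexity gives the existence and strong consistency of the minimizer $\hat\theta$, and then $\hat H_n\to H$. Expanding the equation $\nabla K_n(\hat\theta)=0$ around $\ts$, we obtain
\[
n^{d/2}(\hat\theta-\ts)=-(H+o(1))^{-1}S_n .
\]
In $\hat\Sigma_n$, the part with given $k$, $l$ and $j-i$ converges to $E[X_0^k(X_{j-i}^l)^T]$, by the ergodic theorem and consistency. By \eqref{eq-decay} these parts are dominated in $L^1$ by a summable family. Hence $\hat\Sigma_n\to\Sigma$ in probability. Lemmas~\ref{lem-clt} and~\ref{lem-nondeg} complete the proof.
\end{proof}

\section{Slow convergence beyond the threshold}\label{sec-slow}

We now take $w\equiv1$ and consider the pairwise models
\begin{equation}\label{eq-pair}
V(\ph;\theta)=\theta_1|\ph|+\sum_{\{y,y'\}\in Del_2(\ph)}\ \sum_{j=2}^p\theta_jf_j(|y-y'|),
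\end{equation}
where $|f_j(r)|\le C(1+r)^C$. The true potential $f=\sum_{j\ge2}\ts_jf_j$ satisfies one of two assumptions.
\begin{itemize}
\item[$\mathbf{S_1}$] $d=2$ and, as $r\to\infty$, $f(r)/\log r\to+\infty$ and $f(r+t)/f(r)\to1$ uniformly in $|t|\le1$.
\item[$\mathbf{S_2}$] $d\ge3$, $f\ge0$, and $f$ is continuous and positive at some $r_0>0$.
\end{itemize}
For the existence of Gibbs measures with such potentials at large activity we refer to \cite{DDG}.

\begin{theorem}\label{thm-slow}
Assume $\mathbf{S_1}$ or $\mathbf{S_2}$, and let $P\in\cG(\ts)$. For every $\epsilon>0$,
\[
P\big(K_n\text{ has a minimizer within distance }n^{-\epsilon}\text{ of }\ts\big)\longrightarrow0 .
\]
\end{theorem}

We construct a pattern of probability $e^{-o(s)}$ in which the removal of one point raises the energy by about $s$. When $e^s$ is slightly smaller than $|\Lambda_n|$, this point is missing in many copies of the pattern. Each such copy adds at least about $e^s$ to the integral in $K_n$, and we show that this moves the minimizer.

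Assume $\epsilon<1$ and put $s=(d-\epsilon/2)\log n$. Energies are computed at $\ts$. We choose an integer $L\to\infty$ with $L=s^{o(1)}$, and an integer $m$, as follows.
\begin{itemize}
\item Under $\mathbf{S_1}$, put $r=L/3$ and require $f(r)/\log s\to\infty$. This holds for $L=\lceil s^\delta\rceil$ with any fixed $\delta>0$, and hence when $\delta\to0$ slowly enough. Put $m=\lfloor s/f(r)\rfloor$.
\item Under $\mathbf{S_2}$, put $L=\lceil\log s\rceil$ and $m=\lfloor(s/f(r_0))^{1/2}\rfloor$.
\end{itemize}
In both cases $m\log s=o(s)$ and $f$ is bounded below.

A configuration $\ph\subset B_L^c$ is \emph{ordinary} if it has at most $L^{d+1}$ points in $B_{100L}$ and meets every ball of radius $3L$ contained in $B_{100L}$. In any configuration containing an ordinary one, the points of $B_{90L}$ have $\rho<3L$. All estimates below are uniform over ordinary configurations.

\begin{lemma}\label{lem-trap}
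There are disjoint balls $b_0,b_1,\dots,b_q\subset B_L$ of radius $s^{-10}$, with $q\le2m+3$, having the following property. Let $\ph$ be ordinary, let $\zeta$ have one point in each of $b_1,\dots,b_q$, and let $t\in b_0$. Then, summing over the Delaunay edges with both ends in $B_{50L}$,
\[
\sum_{e\in Del_2(\ph\cup\zeta\cup t)}|f(|e|)|=o(s),\qquad\sum_{e\in Del_2(\ph\cup\zeta)}f(|e|)=s+o(s),
\]
where $|e|$ is the length of $e$.
\end{lemma}

\begin{proof}
The edges among the points of $\ph$ and a bounded number of other points contribute $s^{o(1)}$.

Both constructions use rows. A \emph{row} consists of points $y_i$, $1\le i\le m$, within $s^{-10}$ of $z+is^{-2}e_1$, where $z$ is fixed and orthogonal to $e_1$. For $|c|\le4L$,
\begin{equation}\label{eq-row}
|c-y_j|^2-|c-y_i|^2=(c_1-js^{-2})^2-(c_1-is^{-2})^2+o(s^{-4}).
\end{equation}
So if $c_1=is^{-2}$, then $y_i$ is the nearest point of the row to $c$. Also, only consecutive points of a row can be neighbours. For $1<i<m$, the cell of $y_i$ lies in the slab $|c_1|\le2/s$.

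\emph{Under $\mathbf{S_1}$.} Centre $b_1,\dots,b_q$ at the points $(is^{-2},0)$, at two guards $(\pm1,-1)$, and at a hub $(0,r)$. Centre $b_0$ at $(0,1)$.

When $t$ is present, the row lies well inside the triangle formed by $t$ and the guards. The edges at its points then have bounded length, and by planarity there are $O(m)$ of them. This gives the first estimate.

Now remove $t$. On the line $c_1=is^{-2}$ there is a point at height $r/2+o(1)$ which is equidistant from $y_i$ and the hub. It is farther from all other points. Thus every $y_i$ is joined to the hub, and these edges contribute $mf(r)(1+o(1))=s+o(s)$. For $1<i<m$, the guards and the hub confine the cell of $y_i$ to the part $-2\le c_2\le r/2+1$ of its slab. By \eqref{eq-edge}, $y_i$ has no neighbour in $\ph$. The remaining edges therefore contribute $O(m)+s^{o(1)}$.

\emph{Under $\mathbf{S_2}$.} We use two skew rows, the classical example of a triangulation with quadratically many edges (see \cite{Erickson}). Centre the balls $b_1,\dots,b_q$ at
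\[
is^{-2}e_1+\tfrac12r_0e_3\quad\text{and}\quad js^{-2}e_2-\tfrac12r_0e_3,\qquad1\le i,j\le m,
\]
and call their points $y_i$ and $y'_j$. Centre $b_0$ at the origin. The edges that do not join the two rows contribute $O(m)s^{o(1)}=o(s)$.

Without $t$, some point $c=is^{-2}e_1+js^{-2}e_2+o(1)e_3$ is equidistant from $y_i$ and $y'_j$. By \eqref{eq-row} it is farther from all other points. Hence all $m^2$ edges between the rows are present, and they contribute $s+o(s)$. With $t$, none is present. Indeed $|y_i+y_j'-2t|=O(1/s)$, so for all $|c|\le4L$,
\[
|c-y_i|^2+|c-y_j'|^2-2|c-t|^2=r_0^2/2+o(1)>0 .\qedhere
\]
\end{proof}

Let $\ph,\zeta,t$ be as in the lemma and $x\in B_{25L}$. The insertion of $x$ creates only $o(s)$ edges, and $f$ is bounded below. The lemma therefore gives
\begin{equation}\label{eq-three}
V(\zeta\cup t|\ph)=o(s),\qquad V(t|\ph\cup\zeta)=-s+o(s),\qquad V(x|\ph\cup\zeta\cup t)\ge-o(s).
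\end{equation}

Place in $\Lambda_n$ a number of order $(n/L)^d$ of disjoint balls $B(z,100L)$. We apply the above definitions around each centre $z$. The centre $z$ is a \emph{trap} if $\Phi\setminus B(z,L)$ is ordinary and $\Phi\cap B(z,L)$ consists of one point in each of $b_1,\dots,b_q$ and at most one point in $b_0$. The trap is \emph{open} if $b_0$ is empty, and \emph{closed} otherwise.

\begin{lemma}\label{lem-many}
With probability tending to one, there are $n^{d-o(1)}$ traps. Given the set of traps and the configuration outside their balls $b_0$, the contents of these balls are independent, and each trap is open with probability $e^{-s+o(s)}$.
\end{lemma}

\begin{proof}
Since $\Phi\ne\emptyset$, the probability that a given ball of radius $L/2$ is empty tends to zero. By a finite covering, \eqref{eq-ball} and finite intensity, $\Phi\setminus B(z,L)$ is ordinary with probability tending to one. By Markov's inequality, so it is for at least half of the centres, with probability tending to one.

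Condition on the configuration outside all the balls $B(z,L)$. By Lemma~\ref{lem-range} and \eqref{eq-cocycle}, the contents of the balls with an ordinary exterior are independent. For ordinary $\ph$ and any finite $\zeta'\subset B_L$ we have $V(\zeta'|\ph)\ge-C|\zeta'|-s^{o(1)}$. This uses planarity under $\mathbf{S_1}$, and $f\ge0$ under $\mathbf{S_2}$. Hence $Z_{B_L}(\ph)\le e^{o(s)}$. By \eqref{eq-three}, each such centre is a closed trap with conditional probability at least
\[
e^{-|B_L|}\,|b_0|^{q+1}\,e^{-o(s)}=e^{-o(s)},
\]
because $q\log s=o(s)$. Chebyshev's inequality gives the first claim. The independence in the second claim holds for the same reason as above. By \eqref{eq-dlr} and \eqref{eq-three}, a trap is open with probability $\big(1+\int_{b_0}\lambda_{\ts}(t|\ph\cup\zeta)\,dt\big)^{-1}=e^{-s+o(s)}$.
\end{proof}

Fix the conditioning of Lemma~\ref{lem-many}. In each trap, draw in advance the point $t$ that it will contain if it is closed. The configuration is then a function of the set $O$ of open traps. Call $O$ \emph{accurate} if the corresponding contrast has a minimizer within $n^{-\epsilon}$ of $\ts$. Let $N$ be the number of points in $\Lambda_n$ when $O=\emptyset$.

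\begin{lemma}\label{lem-anti}
If $n$ is large and $N\le n^d\log n$, no accurate set strictly contains another.
\end{lemma}

\begin{proof}
Let $z$ be a trap. We have $R\le6L$ on $B(z,25L)$, even after the removal of one point. By Lemma~\ref{lem-range} and \eqref{eq-cocycle}, opening the trap changes only the terms of $K_n$ with $x\in B(z,25L)$. It adds to $K_n$ a smooth function $k_z(\theta)$ which does not depend on the other traps. In these terms $|u|\le s^3$, so $\lambda_\theta=(1+o(1))\lambda_{\ts}$ when $|\theta-\ts|\le n^{-\epsilon}$.

Let $J_z$ be the integral of $\lambda_{\ts}$ over $B(z,25L)$ when the trap is open. By \eqref{eq-three}, $J_z\ge e^{s-o(s)}$, while the same integral is at most $e^{o(s)}$ when the trap is closed. Thus, for $|\theta-\ts|\le n^{-\epsilon}$,
\[
-\partial_1k_z(\theta)\ge J_z/2,\qquad|\nabla k_z(\theta)|\le s^4J_z .
\]
Suppose that $O\subsetneq O'$ are accurate, with minimizers $\theta$ and $\theta'$. Let $K$ be the contrast of $O$ and $J=\sum_{z\in O'\setminus O}J_z$. The vector
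\[
\delta=\nabla K(\theta')-\nabla K(\theta)=-\sum_{z\in O'\setminus O}\nabla k_z(\theta')
\]
satisfies $\delta_1\ge J/2$ and $|\delta|\le s^4J$. Write $\delta=A(\theta'-\theta)$, where $A$ is the mean of $\nabla^2K$ over the segment $[\theta,\theta']$. This matrix is positive semidefinite.

The entry $A_{11}$ is the mean of the convex function $F(\vartheta)=\int_{\Lambda_n}\lambda_\vartheta$, computed in the configuration of $O$. Since $\partial_1K=N-|O|-F$ vanishes at $\theta$ and is positive at $\theta'$, we have $F\le N$ at both ends of the segment. Hence $A_{11}\le N$. The Cauchy--Schwarz inequality for $A$ gives
\[
J^2/4\le\delta_1^2\le A_{11}\,(\theta'-\theta)^T\delta\le2Nn^{-\epsilon}s^4J .
\]
So $J\le n^{d-\epsilon+o(1)}$. This contradicts $J\ge e^{s-o(s)}=n^{d-\epsilon/2-o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-slow}]
With probability tending to one, $N\le n^d\log n$ and there are $n^{d-o(1)}$ traps. It remains to show that an antichain of sets has small conditional probability, as in Erd\H os's solution of the Littlewood--Offord problem \cite{Erdos}.

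Write the probability that the trap $z$ is open as $1-e^{-\mu_z}$. By Lemma~\ref{lem-many}, $\max_z\mu_z\to0$ and $\mu=\sum_z\mu_z\ge n^{\epsilon/2-o(1)}$. Let $z_1,z_2,\dots$ be independent with law $(\mu_z/\mu)_z$, and put $O_j=\{z_1,\dots,z_j\}$. If $\nu$ is an independent Poisson variable with mean $\mu$, then $O_\nu$ has the law of $O$.

Suppose that $O_\nu$ is accurate. By Lemma~\ref{lem-anti}, either $\nu$ is the first $j$ for which $O_j$ is accurate, or $z_\nu\in O_{\nu-1}$. The first event has probability at most $\max_jP(\nu=j)\le\mu^{-1/2}$. The second has probability at most $\mu\sum_z(\mu_z/\mu)^2\le\max_z\mu_z$. Both bounds tend to zero.
\end{proof}

\begin{remark}
By \eqref{eq-gnz}, closed traps give $E\int_{b_0}\lambda_{\ts}^{1+\eta}\ge e^{\eta s-o(s)}$. Hence $E\lambda_{(1+\eta)\ts}(0|\Phi)=\infty$ for every $\eta>0$. The integrability condition proposed in \cite{BCD} for models without local stability therefore fails. We do not settle whether $\hat\theta_n$ is consistent in this regime. Traps are very rare, and we make no claim about the window size at which their effect becomes visible.
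\end{remark}

\section{Some examples}\label{sec-ex}

\subsection{Pairwise Delaunay models}

\begin{proposition}
The model \eqref{eq-pair} satisfies $\mathbf I$ if the functions $1,f_2,\dots,f_p$ are linearly independent modulo null sets of $(0,\infty)$.
\end{proposition}

\begin{proof}
Place $d+1$ points at arbitrary distances $r_0,\dots,r_d$ from the origin, in directions close to those of a regular simplex, and keep all other points far away. Inserting the origin creates $d+1$ edges and destroys none. If $a^Tu=0$ almost surely, then $a_1+\sum_i\sum_{j\ge2}a_jf_j(r_i)=0$ for almost all $(r_i)$. So $\sum_{j\ge2}a_jf_j$ is constant almost everywhere, and $a=0$.
\end{proof}

The main example of \cite{BCD} is the multi-Strauss model, where the $f_j$ are indicators of disjoint bounded intervals. In the plane, Theorem~\ref{thm-normal} applies to it with no restriction on the angles and for every $\ts\in\RR^p$. In $\RR^3$, the same model falls under Theorem~\ref{thm-slow} as soon as its potential is nonnegative and not zero.

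In the plane, with $p=2$ and $\ts_2>0$, Theorem~\ref{thm-slow} applies to $f_2(r)=r^\alpha$ for every $\alpha>0$. This includes the total edge length, or equivalently the total perimeter of the triangles. For $f_2(r)=\log^\alpha(1+r)$, the estimator is asymptotically normal if $0<\alpha<1$ and has no polynomial rate if $\alpha>1$. We leave the case $\alpha=1$ open. Theorem~\ref{thm-local} applies to all these models.

\subsection{Other interaction models}

Bounded potentials satisfy $\mathbf L$. In the plane, Theorem~\ref{thm-normal} therefore covers all identifiable bounded triangle potentials. These include the step functions of the smallest angle or of the circumradius suggested at the end of \cite{BCD}.

It also covers Ord's process with a threshold, $g^{(1)}(C)=(1,\mathbf 1\{|C|\le v\})$. Here $u_2=0$ when all the cells involved are large, and $u_2=1$ when all are small. Both events have positive $Q$-probability, so $\mathbf I$ holds.

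\end{document}
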